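\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\Lift}[1]{\widehat{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Shortest Contractible Closed Walks in\\ Directed Surface Graphs via One Cut Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-negatively weighted directed graph drawn without crossings on an orientable surface, and let $n$ be the size of this input. Erickson and Wang proved that a shortest contractible closed walk in $G$ can be found in polynomial time. On closed surfaces of genus $g\ge 2$, their algorithm takes $O(g^6n^9)$ time and depends on hyperbolic geometry, context-free grammars, and a theorem of Hass and Scott. We give a short proof that uses none of these tools. For a suitable root vertex, slicing the surface along a greedy cut graph leaves a planar graph whose shortest directed cycle is the desired walk. Trying every root takes $O(n^3\log n)$ time with textbook algorithms.

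We also show how to find a suitable root directly. Combined with a known planar algorithm, this reduces the running time to $O(n\log n)$ on every orientable surface, with or without boundary.
\end{abstract}

\section{Introduction}

Many optimization problems on surface graphs can be solved by slicing the surface along curves that an optimal solution does not cross, until only a planar problem remains. In undirected graphs, this strategy works well for contractible curves. Cabello, DeVos, Erickson, and Mohar~\cite{tight} used it to find a shortest contractible closed walk that encloses at least one face, and related arguments appear in the work of Cabello~\cite{cabello} and of Chambers et al.~\cite[Section~7.1]{mincut}.

For directed graphs, efficient algorithms are known for shortest non-contractible and non-separating cycles~\cite{ccl,erickson,fox}, but the contractible case has appeared to be much harder. Erickson and Wang~\cite{ew} gave the first polynomial-time solution, with separate algorithms for abelian, free, and hyperbolic fundamental groups. Their principal result~\cite[Theorem~7.8]{ew} finds a shortest contractible closed walk in a directed graph with $m$ non-negatively weighted edges, on a closed orientable surface of genus $g\ge2$, in $O(g^6m^9)$ time. The proof first bounds the number of edges in an optimal walk, using a theorem of Hass and Scott~\cite{hs}. It then derives growth and isoperimetric estimates for a hyperbolic tiling, triangulates closed walks in that tiling by paths of logarithmic length, encodes the triangulations in a context-free grammar, and solves a grammar-constrained shortest path problem. We know of no later simplification or improvement.

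\medskip
This paper shows that slicing suffices for directed graphs as well. One argument covers all orientable surfaces, and it improves all four of the earlier time bounds; see Table~\ref{T:results}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
\textbf{Surface} & \textbf{Erickson and Wang} & \textbf{Section~\ref{S:main}} & \textbf{Section~\ref{S:root}}\\
\hline
annulus & $O(n^2\log\log n)$ & $O(n^3\log n)$ & $O(n\log n)$\\
torus & $O(n^3\log\log n)$ & $O(n^3\log n)$ & $O(n\log n)$\\
with boundary & $O(\beta^5n^3)$ & $O(n^3\log n)$ & $O(n\log n)$\\
closed, genus $\ge2$ & $O(\beta^6n^9)$ & $O(n^3\log n)$ & $O(n\log n)$
\end{tabular}
\caption{Time to find a shortest contractible closed walk on a surface with first Betti number $\beta$.}
\label{T:results}
\end{table}

Section~\ref{S:main} contains the complete new proof of Erickson and Wang's theorem. We fix an innermost shortest cycle in the universal cover, and we observe that no shortest path can enter its interior and leave again. It follows that some vertex $r$ has no lift inside the cycle, and then that the greedy cut graph rooted at $r$ has none either. The cycle therefore survives when we slice along that cut graph. The only subroutines are Dijkstra's algorithm and a maximum spanning tree.

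The remaining two sections are supplements. In Section~\ref{S:root}, we find a suitable root directly, which gives the near-linear bound. In Section~\ref{S:detect}, we use an innermost cycle to justify Erickson and Wang's linear-time test for the \emph{existence} of a contractible closed walk~\cite[Theorem~3.8]{ew}, again without the Hass--Scott theorem. We do not revisit their results on simple cycles, bounding walks, or NP-hardness.

Several of our ingredients are borrowed. The overall plan is that of the undirected algorithms cited above. The exchange argument in Lemma~\ref{L:chord} is a variant of an observation of Mozes et al.~\cite[Lemma~1]{mnnw}, that some shortest directed cycle shares at most one subpath with a given shortest path. Our cut graph is a directed version of Erickson and Whittlesey's greedy system of loops~\cite{greedy,cdv}, which builds on Eppstein's tree-cotree decomposition~\cite{eppstein}. Directed loops made of two shortest paths and an edge were used by Cabello, Colin de Verdi\`ere, and Lazarus~\cite{ccl}, and cyclic covers like the one in Section~\ref{S:root} by Erickson~\cite{erickson} and Fox~\cite{fox}. Our contribution is the choice of root, together with the proof that the resulting cut graph preserves an optimal directed walk.

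\section{Background}\label{S:back}

\subsubsection*{Walks and Surfaces}

The input is a directed graph $G$ with non-negative edge weights, embedded on a compact connected orientable surface $S$. Loops, parallel edges, and faces that are not disks are all allowed; the input records the topology and the boundary walks of each face. We write $n$ for the number of vertices and edges of $G$ plus the first Betti number of $S$.

Walks follow the directions of their edges, and a \EMPH{closed walk} has at least one edge. A \EMPH{cycle} is a closed walk with no repeated vertex; every closed walk splits into cycles. The \EMPH{length} $|\alpha|$ of a walk $\alpha$ is its total weight, and $\alpha\cdot\alpha'$ denotes concatenation. A closed walk is \EMPH{contractible} if it is homotopic in $S$ to a point. The signed number of crossings between two closed curves is invariant under homotopy, and hence so is the parity of the number of crossings.

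\subsubsection*{Two Normalizations}

First, we assume that \emph{$S$ has no boundary and has genus $g\ge1$}. If $S$ is a sphere, remove a small disk from some face. Then glue a one-holed torus to each boundary circle. The fundamental group of the old surface injects into that of the new one (trivially for a disk, and by van Kampen's theorem otherwise), so the contractible closed walks do not change.

Second, in Sections~\ref{S:main} and~\ref{S:root} we assume that \emph{every face is a disk, and every edge has an oppositely directed twin drawn alongside it}. As in~\cite[Section~6]{ew}, we enforce this by adding $O(n)$ edges of infinite weight. Formally, a length is now a pair, consisting of a number of added edges and a real weight, and pairs are compared lexicographically. The original graph has a contractible closed walk exactly when the new optimum uses no added edge. There are only finitely many edge weights, so every nonempty set of walks has a shortest member.

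\subsubsection*{The Universal Cover}

Let $\pi\colon\Lift S\to S$ be the \EMPH{universal cover}. The surface $\Lift S$ is a plane, and $\Lift G=\pi^{-1}(G)$ is an infinite plane graph that inherits directions and weights from $G$. Its degrees are bounded, and any compact set meets only finitely many of its vertices and edges. The second normalization makes $\Lift G$ strongly connected. The contractible closed walks in $G$ are exactly the projections of the closed walks in $\Lift G$.

We call a walk in $G$ \EMPH{tight} if no shorter walk is homotopic to it with endpoints held fixed. Equivalently, its lifts are shortest walks in $\Lift G$. In particular, every shortest walk in $G$ is tight.

\subsubsection*{Cut Graphs}

The \EMPH{dual graph} $G^\star$ has a vertex for each face of $G$, and for each edge $e$, an edge $e^\star$ from the face on the left of $e$ to the face on its right. We ignore the directions of dual edges until Section~\ref{S:detect}.

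Let $T$ be a spanning tree of $G$ with root $r$. The duals of the edges outside $T$ form a connected spanning subgraph of $G^\star$. Choose a spanning tree $C^\star$ of this subgraph, and let $L$ be the set of edges in neither $T$ nor $C$. Euler's formula gives $|L|=2g$. The triple $(T,L,C)$ is a \EMPH{tree-cotree decomposition}~\cite{eppstein}. Its \EMPH{cut graph} $K$ consists of $L$ and the paths in $T$ from $r$ to the endpoints of the edges in $L$.

\EMPH{Slicing} along $K$ replaces each edge of $K$ by two copies, one for each side, with the same weight and direction. It replaces each vertex of $K$ by one copy for each angle between consecutive edges of $K$. The sliced surface is a closed disk. Indeed, slicing along $T\cup L$ leaves the faces glued in the pattern of the tree $C^\star$, which gives a disk. We obtain $K$ from $T\cup L$ by repeatedly removing a pendant edge, and each removal just zips together two consecutive sides of this disk.

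\section{Shortest Contractible Closed Walks}\label{S:main}

\subsection{An Innermost Cycle}

Because weights are non-negative, some shortest closed walk in $\Lift G$ is a cycle. Among all shortest cycles in $\Lift G$, fix a cycle $\gamma$ whose interior, an open disk $D$, is minimal under inclusion. Such a cycle exists because a closed disk contains only finitely many cycles. The projection $\pi(\gamma)$ is a shortest contractible closed walk in $G$.

We call a vertex, walk, or subgraph of $G$ \EMPH{exposed} if it is disjoint from $\pi(D)$. This notion is used only in the analysis; the algorithm does not know $D$.

\begin{lemma}\label{L:chord}
A shortest walk in $\Lift G$ with neither endpoint in $D$ is disjoint from $D$. Consequently, every tight walk in $G$ with exposed endpoints is exposed.
\end{lemma}

\begin{proof}
Otherwise, the walk contains a nonempty subwalk $\alpha$ that starts at a vertex $x$ of $\gamma$, ends at a vertex $y$ of $\gamma$, and lies in $D$ in between. This subwalk is no longer than the path in $\gamma$ from $x$ to $y$ (which is empty if $x=y$). Replacing that path with $\alpha$ gives a closed walk of length at most $|\gamma|$ in $D\cup\gamma$. Split this closed walk into cycles, and choose one that contains an edge of $\alpha$. The chosen cycle is no longer than $\gamma$, and its interior is a proper subset of $D$, contradicting the choice of $\gamma$.

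For the second statement, apply the first to every lift of the tight walk.
\end{proof}

\begin{lemma}\label{L:exists}
Some vertex of $G$ is exposed.
\end{lemma}

\begin{proof}
Let $k$ be the number of vertices in $D$. Since $\Lift G$ is infinite and strongly connected, with bounded degree, it contains simple shortest paths with arbitrarily many edges. Take such a path $x_0\to x_1\to\dots\to x_{2k}$. If $\pi(x_k)$ is not exposed, we can move the path by a deck transformation so that $x_k\in D$. Each half of the path has $k+1$ vertices, so there are indices $i<k<j$ with $x_i,x_j\notin D$. The subpath from $x_i$ to $x_j$ contradicts Lemma~\ref{L:chord}.
\end{proof}

\subsection{The Greedy Cut Graph}

Fix a vertex $r$ of $G$, and let $T$ be a shortest-path tree directed away from $r$. For each edge $e$ from $u$ to $v$, define
\[
	\ell(e) := \dist(r,u)+|e|+\dist(v,r).
\]
This is the length of a shortest closed walk through both $r$ and $e$. Among the spanning trees of $G^\star$ that avoid the duals of the edges of $T$, let $C^\star$ have \emph{maximum} total $\ell$-value. Let $K_r$ be the cut graph of the resulting decomposition $(T,L,C)$, and let $G_r$ be the planar directed graph obtained by slicing $G$ along $K_r$.

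\begin{lemma}\label{L:cut}
If $r$ is exposed, then $K_r$ is exposed.
\end{lemma}

\begin{proof}
It suffices to prove that every edge $e\in L$ is exposed, including its endpoints, because Lemma~\ref{L:chord} then applies to the tree paths from $r$ to those endpoints.

Let $\lambda$ be the unique undirected cycle in $C^\star\cup\{e^\star\}$, drawn as a closed curve on $S$. No edge of $T$ crosses $\lambda$. By the maximality of $C^\star$, every edge $e'$ that crosses $\lambda$ satisfies $\ell(e')\ge\ell(e)$. Therefore,
\begin{equation}\label{E:cross}
	\text{every closed walk through $r$ that crosses $\lambda$ has length at least $\ell(e)$.}\tag{$*$}
\end{equation}

Take a walk of length $\ell(e)$ from $r$ through $e$ and back to $r$. Write it as $\alpha\cdot\alpha'$, where the first edge of $\alpha'$ makes the \emph{last} crossing with $\lambda$. Let $x$ be the first vertex of $\alpha'$, and let $\tau$ be the path in $T$ from $r$ to $x$. The closed walk $\tau\cdot\alpha'$ crosses $\lambda$ exactly once, so
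\[
	\ell(e)~\le~|\tau|+|\alpha'|~\le~|\alpha|+|\alpha'|~=~\ell(e),
\]
and equality holds throughout.

Every walk homotopic to $\tau\cdot\alpha'$ crosses $\lambda$ an odd number of times, and so has length at least $\ell(e)$ by~\eqref{E:cross}. Thus $\tau\cdot\alpha'$ is a tight walk from $r$ to $r$, and Lemma~\ref{L:chord} shows that it is exposed. In particular, $\alpha'$ and $x$ are exposed. Since $|\alpha|=|\tau|$, the walk $\alpha$ is a shortest walk between the exposed vertices $r$ and $x$, so it is exposed too. The edge $e$ lies on $\alpha$ or $\alpha'$.
\end{proof}

\begin{lemma}\label{L:slice}
Every cycle in $G_r$ projects to a contractible closed walk in $G$ of the same length. If $r$ is exposed, then a shortest cycle in $G_r$ projects to a shortest contractible closed walk.
\end{lemma}

\begin{proof}
The first statement holds because the sliced surface is a disk.

Suppose $r$ is exposed. For each edge of $\gamma$, select its copy in $G_r$; if there are two copies, select the one on the side facing $D$. By Lemma~\ref{L:cut}, no lift of an edge of $K_r$ enters the angle of $D$ between two consecutive edges of $\gamma$. Hence the selected copies of these two edges still meet at a common vertex of $G_r$. The selected copies therefore form a closed walk in $G_r$ of length $|\gamma|$, which contains a cycle of length at most $|\gamma|$.
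\end{proof}

\begin{theorem}\label{Th:main}
In a non-negatively weighted directed graph on any orientable surface, a shortest contractible closed walk can be found, or shown not to exist, in $O(n^3\log n)$ time.
\end{theorem}

\begin{proof}
For each vertex $r$, we build $G_r$ in $O(n\log n)$ time, using two runs of Dijkstra's algorithm and one maximum spanning tree computation. The graph $G_r$ has size $O(n)$. We find its shortest cycle in $O(n^2\log n)$ time by running Dijkstra's algorithm from every vertex and minimizing $|e|+\dist_{G_r}(v,u)$ over all edges $e=u\to v$. We return the projection of the best cycle found, or report failure if that cycle uses an added edge. Lemmas~\ref{L:exists} and~\ref{L:slice} show that the answer is correct.
\end{proof}

On a closed surface, discarding isolated vertices gives $n=O(m+g)$, so Theorem~\ref{Th:main} implies the $O(g^6m^9)$ bound of Erickson and Wang.

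\section{Finding an Exposed Root}\label{S:root}

To avoid trying every root, we replace the long path in the proof of Lemma~\ref{L:exists} with a shortest path in a cover of constant degree.

Build the decomposition $(T,L,C)$ of the previous section from an arbitrary root, and choose any edge $e=u\to v$ in $L$. Let $\sigma$ be the unique undirected cycle in $T\cup\{e\}$. It consists of $e$ and two shortest paths, possibly empty, from a vertex $a$ to $u$ and to $v$. The cycle in $C^\star\cup\{e^\star\}$ crosses $\sigma$ exactly once, so $\sigma$ does not separate $S$.

Slice $S$ along $\sigma$, and glue eight copies of the result in a ring. This yields a connected covering space $S'$ of $S$, in which $\sigma$ lifts to eight disjoint \EMPH{seams} $\sigma_0,\dots,\sigma_7$, numbered in cyclic order. The lift $G'$ of $G$ is an image of $\Lift G$, so it is strongly connected. Let $\rho$ be a shortest path in $G'$ from some vertex of $\sigma_0$ to some vertex of $\sigma_4$. Because $\sigma_2\cup\sigma_6$ separates its endpoints, $\rho$ contains a vertex $x$ of $\sigma_2\cup\sigma_6$.

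\begin{lemma}\label{L:root}
The projection of $x$ to $G$ is exposed.
\end{lemma}

\begin{proof}
Suppose not. Then $\pi$ factors through a covering map $\pi'\colon\Lift S\to S'$ that sends some vertex $\hat x\in D$ to $x$. The lift of $\rho$ through $\hat x$ is a shortest path, so by Lemma~\ref{L:chord} it has an endpoint in $D$. Thus the connected set $\pi'(D)$ meets two different even-numbered seams, and therefore also an odd-numbered seam. We derive a contradiction by showing that $\pi'(D)$ meets at most two seams.

By Lemmas~\ref{L:exists} and~\ref{L:cut}, the set $\pi(D)$ lies in the open disk $S\setminus K_r$ for some $r$. Each component of the preimage of this disk projects homeomorphically, so $\pi$ is injective on $D$. In particular, $D$ contains at most one lift of $a$ and at most one lift of the midpoint $z$ of $e$.

If a lift of $e$ meets $D$, then its midpoint lies in $D$. If a lift of one of the two tree paths in $\sigma$ meets $D$, then by Lemma~\ref{L:chord} it has an endpoint in $D$; that endpoint is either a lift of $a$ or an endpoint of a lift of $e$. Hence every component of $\pi^{-1}(\sigma)$ that meets $D$ contains a lift of $a$ or $z$ inside $D$. There are at most two such components, and $\pi'$ maps each of them into a single seam.
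\end{proof}

\begin{theorem}\label{Th:fast}
In a non-negatively weighted directed graph on any orientable surface, a shortest contractible closed walk can be found, or shown not to exist, in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The graph $G'$ has size $O(n)$, so Lemma~\ref{L:root} yields an exposed vertex $r$ in $O(n\log n)$ time. We build $G_r$ within the same time bound. By Lemma~\ref{L:slice}, it remains to find a shortest cycle in $G_r$ that uses no added edge. Delete the added edges, and subdivide the others to remove loops and parallel edges. Then apply the algorithm of Mozes et al.~\cite{mnnw}, which finds a shortest directed cycle in a simple $N$-vertex planar graph with non-negative weights in $O(N\log\log N)$ time.
\end{proof}

\section{Detection in Linear Time}\label{S:detect}

Finally, we consider the existence problem. The algorithm below and the idea of walking to a sink of the dual graph are due to Erickson and Wang~\cite[Section~3]{ew}. Our only change is to run their argument in the universal cover, where closed walks can be replaced by cycles at no cost.

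In this section we apply only the first normalization, so faces need not be disks. A \EMPH{cocycle} is a set of edges dual to a directed cycle of $G^\star$. A face is \EMPH{coherent} if it is a source or a sink of $G^\star$.

\begin{lemma}\label{L:face}
Suppose $G$ has no cocycles and no isolated vertices. Then $G$ has a contractible closed walk if and only if some coherent face is an open disk.
\end{lemma}

\begin{proof}
The boundary walk of a coherent disk face is a contractible closed walk.

Conversely, suppose $\Lift G$ has a cycle. Ignoring weights, choose a cycle $\gamma$ whose interior $D$ is minimal under inclusion. By symmetry, assume $D$ lies to the right of $\gamma$. A directed dual walk that starts in $D$ cannot leave $D$. It also cannot repeat a face, since its projection would then contain a directed cycle of $G^\star$. Hence one of the finitely many faces in $D$, say $f$, lies to the left of no edge.

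Each corner of $f$ lies between one incoming and one outgoing edge, so the edges bounding $f$ split into cycles. These cycles lie in $D\cup\gamma$, so by minimality each of them is $\gamma$. Thus $f=D$. A deck transformation that sends a point of $f$ into $f$ must preserve $f$, and hence the closed disk $D\cup\gamma$. By Brouwer's theorem it has a fixed point, so it is the identity. Therefore $\pi$ maps $f$ homeomorphically onto a face of $G$, and this face is a coherent open disk.
\end{proof}

\begin{theorem}
The existence of a contractible closed walk in a directed graph on any orientable surface can be decided in $O(n)$ time.
\end{theorem}

\begin{proof}
Each cocycle defines a closed curve that crosses exactly the edges of the cocycle, all with the same sign. A contractible closed walk has signed crossing number zero with this curve, so it uses none of those edges. We may therefore delete every edge whose dual lies within a strong component of $G^\star$, which leaves a graph with acyclic dual. We then delete isolated vertices and test the condition of Lemma~\ref{L:face}.

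A face is a disk exactly when its Euler characteristic is $1$. To compute this number, we add the Euler characteristics of the original faces it contains, subtract one for each deleted edge inside it, and add one for each deleted vertex inside it. Every step takes $O(n)$ time.
\end{proof}

\end{document}
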